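\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{{\bf E}}
\newcommand{\law}{\overset{\rm in\,law}{=}}

\title{On the Barnes Beta Factorization of the\\ Selberg Integral Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ostrovsky's master theorem identifies a product of ratios of Barnes double gamma functions as the Mellin transform of a product of a lognormal and three inverse Barnes beta distributions. The theorem is proved here for all positive parameters directly from the definition of the double gamma function. One change of variable in the defining integral produces the lognormal factor, and completing two squares produces the other three. The existence of Barnes beta distributions is established along the way, and the Selberg integral distribution and its moments are deduced.
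\end{abstract}

\section{Introduction}

Barnes beta distributions are laws on $(0,1]$ whose Mellin transforms\footnote{By the Mellin transform of a positive random variable $X$ we mean $q\mapsto\E[X^q]$.} are built from multiple gamma functions in the way that the moments of the beta law are built from Euler's gamma function. Ostrovsky introduced them in \cite{Me}, \cite{Me13} in order to describe a law whose moments are given by the Selberg integral. The ``master'' theorem of \cite[Section 5]{Me14} is the general form of that description. It states that a certain product of four ratios of double gamma functions is the Mellin transform of a probability distribution, and that this distribution splits into a lognormal and three inverse Barnes beta factors. Remy and Zhu \cite{RZ} later showed that the Selberg integral distribution is the law of the total mass of Gaussian multiplicative chaos on the interval, and they used Ostrovsky's factorization to describe that mass.

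We know of two proofs of the factorization, both surveyed in \cite{Me18}. The analytic proof in \cite{Me} treats the Selberg case. It brings an integral representation of the logarithm of the Mellin transform to L\'evy-Khinchine form and relies on special properties of the Alexeiewsky-Barnes $G$ function. The proof in \cite{Me14} is simpler and more general. It cancels factors in a product of twelve ratios of double gamma functions, and it rests on the following results.
\begin{enumerate}
\item The Malmst\'en-type formula of Ruijsenaars \cite{Ruij}.
\item The existence of Barnes beta distributions, derived in \cite{Me13} from that formula and a lemma on alternating sums of multiple Bernoulli polynomials.
\item The Barnes multiplication formula, derived in \cite[Section 8]{Me14} from the same formula, a multiplication identity for multiple Bernoulli polynomials, and Frullani's integral.
\end{enumerate}

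Our contribution is a proof that assumes none of these results. By definition, $\log\Gamma_2$ is the value of a linear functional, the zeta-regularized integral, on an elementary function. The earlier proofs make this functional explicit by subtracting counterterms from each gamma factor, and must then follow the counterterms through the calculation. We apply the functional to the whole product at once, so that there are no counterterms to follow. Only two of its properties are needed, and each takes one line to check: it is an ordinary integral on functions that vanish at zero, and a dilation changes it by a multiple of the constant Laurent coefficient. The sole outside input to the master theorem is the exponential formula for a Poisson process.

The theorems below are Ostrovsky's, and the two properties of the regularized integral are classical. What we claim is the observation that these properties suffice. Remarks \ref{credit1} and \ref{credit2} give detailed attributions. The results of \cite{Me14} on the Riemann xi function are not considered here.

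Section 2 recalls the definition of the double gamma function and states the one lemma that we use. Section 3 constructs the Barnes beta distributions. Section 4 contains the master theorem and its proof, and Section 5 applies it to the Selberg integral. The lemma is proved in Section 6, and Section 7 is a summary.

\section{A Review of the Double Gamma Function}

Let $\mathcal H$ be the vector space of continuous functions $h:(0,\infty)\to\mathbb C$ that decay exponentially at infinity and have a convergent Laurent expansion $h(t)=\sum_{n\ge -m}h_nt^n$ near $t=0$, for some integer $m\geq 0$. Set
\begin{equation}\label{Z}
Z_h(s)\triangleq\frac1{\Gamma(s)}\int_0^\infty t^{s-1}h(t)\,dt,\qquad \Re(s)>m.
\end{equation}

\begin{lemma}[Regularized integral]\label{reg}
The function $Z_h$ continues meromorphically to $\Re(s)>-1$ and is holomorphic at $s=0$. The linear functional $I[h]\triangleq Z_h'(0)$ on $\mathcal H$ satisfies
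\begin{align}
I[h]&=\int_0^\infty h(t)\,\frac{dt}{t}\qquad\text{if $h(t)=O(t)$ as $t\to0$},\label{plain}\\
I[h(t/2)]&=I[h(t)]+h_0\log2.\label{dilate}
\end{align}
\end{lemma}

The few lines of proof are given in Section 6. Now fix $a=(a_1,a_2)$ with $a_1,a_2>0$ and let
\[
D(t)\triangleq(1-e^{-a_1t})(1-e^{-a_2t}).
\]
For $h(t)=e^{-wt}/D(t)$, the function \eqref{Z} is the Barnes zeta function $\sum_{n_1,n_2\ge0}(w+n_1a_1+n_2a_2)^{-s}$. In the normalization of \cite{Ruij} and \cite{Me14}, the double gamma function of Barnes \cite{Barnes} is \emph{defined} as the exponential of its derivative at $s=0$. In our notation this definition reads
\begin{equation}\label{G2}
\Gamma_2(w)=\Gamma_2(w\,|\,a)\triangleq\exp I\bigl[e^{-wt}/D(t)\bigr],\qquad\Re(w)>0.
\end{equation}
By linearity,
\begin{equation}\label{ratio}
\frac{\Gamma_2(w-q)}{\Gamma_2(w)}=\exp I\Bigl[(e^{qt}-1)\frac{e^{-wt}}{D(t)}\Bigr],\qquad w>0,\ \Re(q)<w.
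\end{equation}

\begin{remark}\label{credit1}
Lemma \ref{reg} is standard in zeta regularization; see \cite{Zagier} for the method of continuation. The scaling and multiplication formulas of \cite{Me14} also come from a dilation, which is carried out there inside the Malmst\'en-type formula.
\end{remark}

\section{Barnes Beta Distributions}

In this section we construct the three non-Gaussian factors. We need the following form of Campbell's theorem \cite[Section 3.2]{Kingman}. Let $k\ge0$ be continuous and bounded on $(0,\infty)$, with $k(t)=O(e^{-ct})$ at infinity for some $c>0$. Then the sum $T$ of the points of a Poisson process of intensity $k(t)\,dt/t$ is almost surely finite, and
\begin{equation}\label{Campbell}
\E\bigl[e^{qT}\bigr]=\exp\int_0^\infty(e^{qt}-1)\,k(t)\,\frac{dt}t,\qquad\Re(q)<c.
\end{equation}
Replacing $k$ by $k/n$ shows that $T$ is infinitely divisible.

\begin{definition}
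A real triple $b=(b_0,b_1,b_2)$ is \emph{admissible} if $b_1b_2\ge0$ and
\[
b_*\triangleq\min(b_0,\;b_0+b_1,\;b_0+b_2,\;b_0+b_1+b_2)>0.
\]
For such a triple and $\Re(q)>-b_*$, let
\begin{align}
\eta(q\,|\,b)&\triangleq
\frac{\Gamma_2(q+b_0)}{\Gamma_2(b_0)}\,
\frac{\Gamma_2(b_0+b_1)}{\Gamma_2(q+b_0+b_1)}\,
\frac{\Gamma_2(b_0+b_2)}{\Gamma_2(q+b_0+b_2)}\,
\frac{\Gamma_2(q+b_0+b_1+b_2)}{\Gamma_2(b_0+b_1+b_2)},\label{eta}\\
k_b(t)&\triangleq e^{-b_0t}(1-e^{-b_1t})(1-e^{-b_2t})/D(t).\label{kb}
\end{align}
\end{definition}

\begin{theorem}[Existence]\label{exist}
For every admissible $b$ there is a random variable $\beta_{2,2}(a,b)$ in $(0,1]$, with infinitely divisible logarithm, such that
\begin{equation}\label{betaI}
\E\bigl[\beta_{2,2}(a,b)^{-q}\bigr]=\exp I\bigl[(e^{qt}-1)\,k_b(t)\bigr]=\eta(-q\,|\,b),\qquad\Re(q)<b_*.
\end{equation}
\end{theorem}

\begin{proof}
The function $k_b$ is non-negative because $b_1b_2\ge0$. It is bounded near zero and is $O(e^{-b_*t})$ at infinity. Take $\beta_{2,2}(a,b)\triangleq e^{-T}$, with $T$ as in \eqref{Campbell} for $k=k_b$. Since $(e^{qt}-1)k_b(t)=O(t)$ at zero, the first equality follows from \eqref{plain}. The second follows from \eqref{ratio} on expanding the numerator of $k_b$.
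\end{proof}

\begin{remark}
The distribution is constructed in \cite{Me13} for positive $b_j$. The master theorem also involves $b_1=b_2\le0$, namely when $x_2\le x_1$ or $x_1+x_2\le a_1+a_2$ in the notation below. That $b_1b_2>0$ suffices is noted in \cite{Me13}, with a reference to \cite{Me}. Here no separate argument is needed. If $b_1b_2=0$, then $\beta_{2,2}(a,b)=1$.
\end{remark}

\begin{remark}
The same proof gives the general existence theorem of \cite{Me13}, which is recalled in \cite[Section 3]{Me14}. In that theorem $1/D(t)$ is replaced in \eqref{G2} by $f(t)/t^M$, where $f$ is positive and analytic on $[0,\infty)$ and of polynomial growth, and $b_0,\dots,b_N>0$. One takes $k_b(t)=e^{-b_0t}f(t)\,t^{-M}\prod_{j=1}^N(1-e^{-b_jt})$, which is bounded near zero for $M\le N$ and is $O(e^{-ct})$ for every $c<b_0$.
\end{remark}

\section{The Master Theorem}

We now state and prove the main result.

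\begin{theorem}[Ostrovsky]\label{master}
Let $a_1,a_2,x_1,x_2>0$, and write $A\triangleq a_1+a_2$ and $S\triangleq x_1+x_2$. The function
\begin{equation}\label{F}
F(q)\triangleq
\frac{\Gamma_2(x_1-q)}{\Gamma_2(x_1)}\,
\frac{\Gamma_2(x_2-q)}{\Gamma_2(x_2)}\,
\frac{\Gamma_2(A-q)}{\Gamma_2(A)}\,
\frac{\Gamma_2(S-q)}{\Gamma_2(S-2q)},\qquad\Re(q)<\min(x_1,x_2,A),
\end{equation}
is the Mellin transform of a probability distribution $M_{(a,x)}$ on $(0,\infty)$, and
\begin{equation}\label{factor}
M_{(a,x)}\law 2^{-(2S-A)/(a_1a_2)}\,L\,X_1X_2X_3.
\end{equation}
Here the factors are independent, $\log L$ is a centered normal of variance $4\log2/(a_1a_2)$, and $X_j\triangleq\beta_{2,2}^{-1}(a,b^{(j)})$ with
\[
b^{(1)}=\Bigl(x_1,\frac{x_2-x_1}2,\frac{x_2-x_1}2\Bigr),\quad
b^{(2)}=\Bigl(\frac S2,\frac{a_1}2,\frac{a_2}2\Bigr),\quad
b^{(3)}=\Bigl(A,\frac{S-A}2,\frac{S-A}2\Bigr).
\]
The law of $\log M_{(a,x)}$ is infinitely divisible and has a density.
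\end{theorem}

\begin{proof}
The three triples are admissible, with $b_*$ equal to $\min(x_1,x_2)$, $S/2$, and $\min(A,S)$, respectively. Hence \eqref{betaI} applies to each of them throughout the half-plane in \eqref{F}. Put
\[
u=e^{-x_1t/2},\quad v=e^{-x_2t/2},\quad y=e^{-a_1t/2},\quad z=e^{-a_2t/2},\qquad
g(t)=(e^{2qt}-1)\frac{e^{-St}}{D(t)}.
\]
Divide the numerator and denominator of the last ratio in \eqref{F} by $\Gamma_2(S)$. Then \eqref{ratio} gives
\begin{equation}\label{step1}
F(q)=\exp\Bigl(I\Bigl[(e^{qt}-1)\,\frac{u^2+v^2+y^2z^2+u^2v^2}{D(t)}\Bigr]-I[g]\Bigr).
\end{equation}
By \eqref{dilate}, $I[g]=I[g(t/2)]-g_0\log2$. Since $D(t)=D(t/2)(1+y)(1+z)$, we have
\[
g(t/2)=(e^{qt}-1)\,\frac{uv(1+y)(1+z)}{D(t)}.
\]
Subtracting the numerators and completing two squares, we find
\begin{equation}\label{squares}
u^2+v^2+y^2z^2+u^2v^2-uv(1+y)(1+z)=(u-v)^2+uv(1-y)(1-z)+(yz-uv)^2.
\end{equation}
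The three terms on the right are the numerators in \eqref{kb} for $b^{(1)}$, $b^{(2)}$, and $b^{(3)}$. Therefore \eqref{step1} and \eqref{betaI} yield
\begin{equation}\label{step2}
F(q)=2^{g_0}\,\E[X_1^q]\,\E[X_2^q]\,\E[X_3^q].
\end{equation}
The constant Laurent coefficient $g_0$ can be read off from
\[
g(t)=\frac{\sinh(qt)}{2\sinh(a_1t/2)\sinh(a_2t/2)}\,e^{(q-S+A/2)t}
=\Bigl(\frac{2q}{a_1a_2\,t}+O(t)\Bigr)e^{(q-S+A/2)t}.
\]
It is $g_0=\bigl(2q^2-(2S-A)q\bigr)/(a_1a_2)$. As $\E[L^q]=2^{2q^2/(a_1a_2)}$, equation \eqref{step2} says that $F$ is the Mellin transform of the right-hand side of \eqref{factor}. The logarithm of that product is a sum of independent infinitely divisible variables, one of which is a non-degenerate normal. This gives the last assertion.
\end{proof}

\begin{remark}\label{credit2}
The L\'evy density of the Selberg integral distribution and its three Barnes beta components were found in \cite{Me}. Identity \eqref{squares} is that decomposition written in the variables $u,v,y,z$, and we claim no novelty for it. Karp and Prilepkina \cite{KP} also rescale the integration variable in order to combine Euler gamma factors of unequal slopes. They first differentiate twice and then recover the drift from the asymptotics of the digamma function. In the proof above, \eqref{dilate} supplies both the drift and the variance.
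\end{remark}

\section{Application to the Selberg Integral}

In this section we pass from Theorem \ref{master} to the Selberg integral distribution. We follow the route of \cite{Me14} and write out the computation. Let $a=(1,\tau)$. For
\[
h(t)=\frac{e^{-wt}-e^{-(w+1)t}}{D(t)}=\frac{e^{-wt}}{1-e^{-\tau t}}
\]
we have $Z_h(s)=\tau^{-s}\zeta(s,w/\tau)$, where $\zeta$ is the Hurwitz zeta function. The classical values $\zeta(0,w)=\frac12-w$ and $\partial_s\zeta(0,w)=\log\Gamma(w)-\frac12\log2\pi$, see \cite[Section 13.21]{WW}, give the usual functional equation
\begin{equation}\label{feq}
\frac{\Gamma_2(w)}{\Gamma_2(w+1)}=\Gamma_1(w)\triangleq\frac{\tau^{w/\tau-1/2}}{\sqrt{2\pi}}\,\Gamma(w/\tau),\qquad\Re(w)>0.
\end{equation}

\begin{theorem}[Selberg integral distribution]\label{selberg}
Let $\tau>1$ and $\lambda_1,\lambda_2>-1-1/\tau$. Put $x_i\triangleq1+\tau(1+\lambda_i)$, $S\triangleq x_1+x_2$, and $\rho\triangleq\min(\tau,x_1,x_2)$. For $\Re(q)<\rho$, the function
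\begin{equation}\label{Mq}
\mathfrak M(q)\triangleq\Bigl(\frac{2\pi\,\tau^{1/\tau}}{\Gamma(1-1/\tau)}\Bigr)^{q}\,
\frac{\Gamma_2(x_1-q)}{\Gamma_2(x_1)}\,
\frac{\Gamma_2(x_2-q)}{\Gamma_2(x_2)}\,
\frac{\Gamma_2(\tau-q)}{\Gamma_2(\tau)}\,
\frac{\Gamma_2(S-q)}{\Gamma_2(S-2q)}
\end{equation}
is the Mellin transform of
\begin{equation}\label{Mdec}
M_{(\tau,\lambda_1,\lambda_2)}\triangleq\frac{2\pi}{\Gamma(1-1/\tau)}\,
2^{-[3(1+\tau)+2\tau(\lambda_1+\lambda_2)]/\tau}\,L\,X_1X_2X_3\,Y.
\end{equation}
Here $L,X_1,X_2,X_3$ are as in Theorem \ref{master}, and $Y^{-\tau}$ is an independent exponential variable of mean one. The law of $\log M_{(\tau,\lambda_1,\lambda_2)}$ is infinitely divisible and has a density. For integers $l\ge0$,
\begin{align}
\mathfrak M(l)&=\prod_{k=0}^{l-1}
\frac{\Gamma(1-(k+1)/\tau)\,\Gamma(1+\lambda_1-k/\tau)\,\Gamma(1+\lambda_2-k/\tau)}
{\Gamma(1-1/\tau)\,\Gamma(2+\lambda_1+\lambda_2-(l+k-1)/\tau)},\qquad l<\rho,\label{pos}\\
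\mathfrak M(-l)&=\prod_{k=0}^{l-1}
\frac{\Gamma(1-1/\tau)\,\Gamma(2+\lambda_1+\lambda_2+(l+k+2)/\tau)}
{\Gamma(1+k/\tau)\,\Gamma(1+\lambda_1+(k+1)/\tau)\,\Gamma(1+\lambda_2+(k+1)/\tau)}.\label{neg}
\end{align}
\end{theorem}

\begin{proof}
We have $\E[Y^q]=\Gamma(1-q/\tau)$, and \eqref{feq} gives
\[
\tau^{q/\tau}\,\frac{\Gamma_2(\tau-q)}{\Gamma_2(\tau)}=\Gamma(1-q/\tau)\,\frac{\Gamma_2(1+\tau-q)}{\Gamma_2(1+\tau)}.
\]
Thus $\mathfrak M(q)=\bigl(2\pi/\Gamma(1-1/\tau)\bigr)^q\,\E[Y^q]\,F(q)$. Theorem \ref{master} now gives \eqref{Mdec}, because $2S-A=3(1+\tau)+2\tau(\lambda_1+\lambda_2)$.

With $\gamma$ denoting Euler's constant, the Weierstrass product reads
\[
\E[Y^{\tau q}]=\Gamma(1-q)=e^{\gamma q}\prod_{n\ge1}\frac{e^{-q/n}}{1-q/n}.
\]
It exhibits $\tau\log Y-\gamma$ as a limit in law of sums of independent centered exponential variables. Hence $\log Y$ is infinitely divisible, and so is $\log M_{(\tau,\lambda_1,\lambda_2)}$. The normal summand provides a density.

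For the moments, let
\[
R(w_1,w_2,w_3;w_4)\triangleq 2\pi\,\tau^{1/\tau}\,\frac{\Gamma_1(w_1)\Gamma_1(w_2)\Gamma_1(w_3)}{\Gamma_1(w_4)}
=\tau^{d/\tau}\,\frac{\Gamma(w_1/\tau)\Gamma(w_2/\tau)\Gamma(w_3/\tau)}{\Gamma(w_4/\tau)},
\]
where $d=w_1+w_2+w_3-w_4+1-\tau$. Applying \eqref{feq} $l$ times to each ratio in \eqref{Mq}, we obtain
\begin{align*}
\mathfrak M(l)&=\Gamma(1-1/\tau)^{-l}\prod_{k=0}^{l-1}R(x_1-1-k,\,x_2-1-k,\,\tau-1-k;\,S-l-1-k),\\
\mathfrak M(-l)&=\Gamma(1-1/\tau)^{l}\prod_{k=0}^{l-1}R(x_1+k,\,x_2+k,\,\tau+k;\,S+l+k)^{-1}.
\end{align*}
In the first product $d=l-1-2k$, and in the second $d=2k+1-l$. In both cases the values of $d$ sum to zero, so the powers of $\tau$ cancel. The remaining gamma factors are those of \eqref{pos} and \eqref{neg}.
\end{proof}

\begin{remark}
The statement in \cite{Me14} assumes $\lambda_i>-1/\tau$, in which case $\rho=\tau$. By Selberg's formula \cite{Selberg}, the product \eqref{pos} then equals
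\[
\int_{[0,1]^l}\prod_{i=1}^l s_i^{\lambda_1}(1-s_i)^{\lambda_2}\prod_{i<j}|s_i-s_j|^{-2/\tau}\,ds_1\cdots ds_l.
\]
The wider range of $\lambda_i$ allowed above is that of \cite{RZ}. The continuation \eqref{Mq} goes back to \cite{Me4} for $\lambda_1=\lambda_2=0$ and to \cite{FLDR} in general. That it is the Mellin transform of a probability distribution was shown in \cite{Me4} and \cite{Me}, respectively.
\end{remark}

\section{Proof of Lemma \ref{reg}}

\begin{proof}
For $\Re(s)>m$,
\[
\Gamma(s)Z_h(s)=\sum_{n=-m}^{0}\frac{h_n}{s+n}
+\int_0^1t^{s-1}\Bigl(h(t)-\sum_{n=-m}^0h_nt^n\Bigr)dt+\int_1^\infty t^{s-1}h(t)\,dt.
\]
Both integrals are holomorphic in $\Re(s)>-1$, and $1/\Gamma(s)$ is entire and equals $s+O(s^2)$ near zero. Hence $Z_h$ continues as claimed, and $Z_h(0)=h_0$. The continuation is unique, so $I$ is linear. If $h(t)=O(t)$, the sums are absent and $Z_h(s)=s\int_0^\infty h(t)\,dt/t+O(s^2)$, which is \eqref{plain}. Finally, a change of variable in \eqref{Z} gives $Z_{h(t/2)}(s)=2^sZ_h(s)$, and differentiating at $s=0$ gives \eqref{dilate}.
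\end{proof}

\section{Conclusions}

We derived the master theorem, including the existence of its Barnes beta factors, from the definition of the double gamma function. Each part of the factorization has a visible source in the proof. The factor $\Gamma_2(S-2q)$ has to be dilated to match the others, and the correction $2^{g_0}$ caused by this dilation is the Mellin transform of the lognormal factor together with its constant. What remains is an ordinary L\'evy-Khinchine integral, whose density is split by \eqref{squares} into the three Barnes beta components.

\end{document}
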